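\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Finite Construction of Sofic Approximations\\ for One-Relator Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Son's theorem that every one-relator group is sofic. The approximations are built directly on finite sets. Local indicability provides a finite action of the free group with a height function. The permutation assigned to one generator is then corrected, one height at a time, until the relation holds outside a small set. The proof quotes only Brodskii's theorem on local indicability and Weinbaum's subword theorem, and it uses no measure theory. The same two lemmas also give Son's extension to reducible presentations.
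\end{abstract}

\section{Introduction}

A group is sofic if each finite piece of its multiplication table can be imitated by permutations of a finite set, with small error in the Hamming metric. This class of groups, due to Gromov \cite{Gromov} and Weiss \cite{Weiss}, contains the amenable and the residually finite groups. Non-sofic groups are now known to exist \cite{OpenAI}, even among two-dimensional hyperbolic groups \cite{SandhuThom}.

Nate Brown asked whether all one-relator groups are sofic; see \cite[Section~4]{Pestov}. Those with torsion are residually finite by deep work of Wise \cite{Wise}, and some families that are not residually finite were treated by Bannon--Noblett \cite{BannonNoblett} and Berlai \cite{Berlai}. The general case was recently settled by Son \cite[Theorem~1.1]{Son}. Our purpose is to give an elementary proof of his result.

\begin{theorem}\label{thm:main}
Every one-relator group is sofic.
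\end{theorem}

Son's proof, the only earlier one we know, takes place in measured group theory. It starts from the edge-cutting theorem of Poulin--Wr\'obel \cite{PW}, which gives a measure-preserving action of the group in which generator edges can be rerouted around relator cycles. The rerouting is encoded in a cocycle with values in a free group, and the cocycle defines a skew product. Gaboriau's theorem on subrelations \cite{Gaboriau} shows that the orbit relation of the skew product is treeable. Two theorems of Elek--Lippner \cite{ElekLippner} then supply the finite permutations.

We instead pass to a finite set first and reroute afterwards. We build a finite action of the free group, in which the relator need not hold anywhere, together with a bounded height function. Write the relation as $s=v$, where $s$ is a suitable occurrence of a generator. The $v$-path from a point of positive height crosses only $s$-edges of smaller height, so we may redefine $s$ to be $v$ on the points of height $1$, then on those of height $2$, and so on. Each step yields a permutation, because short consequences of the relator preserve height. A proper power $w^m$ is handled by solving $w=z$, where $z$ is a permutation with $z^m=1$. None of the measure-theoretic results above is needed. The two results we do quote, those of Brodskii and Weinbaum, also underlie Son's proof, through their generalizations by Howie.

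Several ideas are borrowed. From Poulin--Wr\'obel come the replacement of an extremal edge by the rest of the relator, the nested homomorphisms to $\Z$, and the counters modulo $n$ read off from a random ordering of cosets \cite[Proposition~2.1 and Section~3]{PW}. Lemma~\ref{lem:height} is a finite counterpart of that construction, proved here from scratch. From Son comes the idea of keeping the free-group word of each replacement, so that nontrivial elements still move points. Extremal arguments of this kind go back to Higman \cite{Higman}; for extremal edges of relators see Helfer--Wise \cite{HelferWise}. Completing partial permutations is the classical device behind M.~Hall's theorem \cite{Hall}. What is new is that the rerouting can be done on a finite set where the relation fails (Lemma~\ref{lem:repair}), together with the treatment of torsion.

The correction alters a single generator, so it can be repeated. With Howie's theorems in place of Brodskii's and Weinbaum's, this recovers the remaining results of Son \cite[Theorems~1.2 and~1.3, Corollary~9.2]{Son}.

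\begin{theorem}\label{thm:reducible}
Let $\Lambda$ have a reducible presentation without proper powers. Then $\Lambda$ is sofic. So is $(\Lambda*\langle s\rangle)/\normal{w^m}$, for every $m\ge1$ and every $w\in\Lambda*\langle s\rangle$ that is neither conjugate into $\Lambda$ nor a proper power.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the two quoted results. Section~\ref{sec:height} constructs the height function, Section~\ref{sec:repair} makes the correction, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:reducible} is needed only for Theorem~\ref{thm:reducible}.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be the free group on a finite alphabet $A$. A word $u$ in $A^{\pm1}$ has length $|u|$ and need not be reduced. For a quotient $G$ of $F$, we write $u=_Gv$ for equality in $G$. All actions are on the right. For a permutation $\tau$ of a nonempty finite set, $\|\tau\|$ is the proportion of points that $\tau$ moves. This quantity is subadditive and is invariant under conjugation and inversion.

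A group $G$ is \emph{sofic} if, for every finite $K\subseteq G$ containing $1$ and every $\delta>0$, there are a nonempty finite set $X$ and a map $\psi:K\to\Sym(X)$ with $\psi(1)=1$ such that, for $g,g'\in K$,
\[
 \|\psi(g)\psi(g')\psi(gg')^{-1}\|<\delta\ \text{ if }gg'\in K,
 \qquad
 \|\psi(g)\psi(g')^{-1}\|>1-\delta\ \text{ if }g\ne g'.
\]
We check this in the following standard form.

\begin{lemma}\label{lem:criterion}
Let $G=\langle A\mid\mathcal R\rangle$. Suppose that for all $\eps>0$ and $L\ge1$ there are a nonempty finite set $X$ and a homomorphism $\sigma:F\to\Sym(X)$ such that $\|\sigma(r)\|\le\eps$ for all $r\in\mathcal R$, and $\sigma(u)$ has no fixed point whenever $|u|\le L$ and $u\ne_G1$. Then $G$ is sofic.
\end{lemma}

\begin{proof}
Represent each $g\in K$ by a word $u_g$, with $u_1$ empty. For some $N\ge1$, each of the finitely many words $u_gu_{g'}u_{gg'}^{-1}$ is a product of at most $N$ conjugates of relators and their inverses. Take $\eps<\delta/N$ and $L\ge2\max|u_g|$, and put $\psi(g)=\sigma(u_g)$.
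\end{proof}

\subsection*{Edges crossed by a relator}

An action of $F$ has a Schreier graph, with an $s$-edge from $x$ to $xs$ for each point $x$ and each $s\in A$. We say that this edge is \emph{based} at $x$. The \emph{$s$-prefix} of an occurrence of $s^{\pm1}$ in a word is $u'$ for an occurrence $u'su''$, and is $u's^{-1}$ for an occurrence $u's^{-1}u''$. Thus, when a word is read from $x$, an occurrence with $s$-prefix $b$ crosses the $s$-edge based at $xb$.

Let $H$ be a quotient of $F$. A word $r$ is \emph{$s$-simple over $H$} if $s^{\pm1}$ occurs in $r$ and the $s$-prefixes of distinct occurrences are distinct in $H$. In other words, the $r$-path in the Cayley graph of $H$ crosses some $s$-edge and crosses none twice. We write $P_s(r)\subseteq H$ for the set of elements represented by the $s$-prefixes of $r$.

A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$.

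\begin{theorem}\label{thm:classical}
Let $H=\langle S\mid w\rangle$, where $w$ is nonempty, cyclically reduced, and not a proper power.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Brodskii \cite{Brodskii}; see also \cite{Howie82}.)} The group $H$ is locally indicable.
\item[\textup{(ii)}] \textup{(Weinbaum \cite{Weinbaum}.)} No nonempty proper subword of $w$ is trivial in $H$.
\end{enumerate}
\end{theorem}

It follows that $w$ is $s$-simple over $H$ for each generator $s$ occurring in it. Indeed, the $s$-prefixes of two occurrences differ by a subword of $w$. This subword is nonempty because $w$ does not contain $s^{-1}s$, and it is proper because $w$ is not of the form $s\cdots s^{-1}$.

\section{Finite actions with a height function}\label{sec:height}

In this section and the next we fix epimorphisms $F\to G\to H$, with $H$ locally indicable. The group $G$ is the one to be approximated. For a torsion-free one-relator group, $H$ will equal $G$.

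Let $P\subseteq H$ be finite, let $p\in P$, and let $X$ be a finite $F$-set. A map $h:X\to\{0,\dots,M\}$ is a \emph{height function of radius $R$} for $(P,p)$ if, for all $x\in X$ and all words $u$ with $|u|\le R$,
\begin{align}
 h(xu)&=h(x) &&\text{if }u=_H1,\label{eq:level}\\
 h(xu)&<h(x) &&\text{if }h(x)>0\text{ and }u=_Hp^{-1}q\text{ for some }q\in P\setminus\{p\}.\label{eq:descent}
\end{align}
The point of the next lemma is that $M$ does not depend on $R$.

\begin{lemma}\label{lem:height}
Let $P\subseteq H$ be finite and nonempty, let $\eps>0$, and let $z\in A$ and $m\ge1$ satisfy $z^m=_G1$. There are $p\in P$ and $M\ge1$ such that, for every $R\ge1$, some nonempty finite $F$-set $X$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] The word $z^m$ acts trivially on $X$.
\item[\textup{(b)}] If $|u|\le R$ and $u\ne_G1$, then $u$ fixes no point of $X$.
\item[\textup{(c)}] There is a height function $h:X\to\{0,\dots,M\}$ of radius $R$ for $(P,p)$ with $|h^{-1}(0)|\le\eps|X|$.
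\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $p$ and $M$.} Put $P_1=P$. As long as $|P_i|\ge2$, choose $q_i\in P_i$, let $H_i=\langle q_i^{-1}q:q\in P_i\rangle$, and choose an epimorphism $\phi_i:H_i\to\Z$. The function $q\mapsto\phi_i(q_i^{-1}q)$ on $P_i$ vanishes at $q_i$ but not everywhere. Let $P_{i+1}\subsetneq P_i$ be the set where it is largest. The process ends with a singleton $P_{k+1}=\{p\}$, where $k\ge0$. If $q\in P_i\setminus P_{i+1}$, then $p^{-1}q\in H_j$ for all $j\le i$, and
\begin{equation}\label{eq:lex}
 \phi_j(p^{-1}q)=0\quad(j<i),\qquad -D\le\phi_i(p^{-1}q)<0,
\end{equation}
where $D$ is a positive integer chosen large enough to serve for all $q$. Fix an integer $n\ge1$ with $kD/n\le\eps$, and put $M=n^k$.

\emph{The set $X$.} Put $N_i=\phi_i^{-1}(n\Z)$, and let $G$ act by right multiplication on
\[
 \Omega=G\sqcup(N_1\backslash H)\sqcup\dots\sqcup(N_k\backslash H).
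\]
Identify the subset $C_i=N_i\backslash H_i$ of $\Omega$ with $\Z/n\Z$ by means of $\phi_i$. An element $g\in H_i$ then acts on $C_i$ by adding $\phi_i(g)$. Let $C=\{1_G\}\cup C_1\cup\dots\cup C_k$. Given $R$, consider the finite $z$-invariant set
\[
 Y=\{cuz^j:c\in C,\ |u|\le R,\ 0\le j<m\}\subseteq\Omega.
\]
For each $a\in A$, extend the injection $y\mapsto ya$, defined for those $y\in Y$ with $ya\in Y$, to a permutation of $Y$. This makes $Y$ an $F$-set on which $z^m$ acts trivially. If $c\in C$ and $|u|\le R$, then the $u$-path from $c$ in $\Omega$ stays in $Y$, so $cu$ means the same in $Y$ as in $\Omega$.

Let $X$ be the set of all listings $(y_1,\dots,y_{|Y|})$ of $Y$ without repetition, with $F$ acting on each entry. Then (a) holds. A word as in (b) moves the point $1_G$ of $Y$, so it moves every listing.

\emph{The function $h$.} Let $t_i(x)\in\{0,\dots,n-1\}$ be the first entry of the listing $x$ that belongs to $C_i=\Z/n\Z$. By symmetry, $t_i$ takes each value equally often. If $|u|\le R$ and $u=_Hg$ with $g\in H_i$, then $u$ permutes $C_i$ by adding $\phi_i(g)$, and so
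\begin{equation}\label{eq:counter}
 t_i(xu)\equiv t_i(x)+\phi_i(g)\pmod n.
\end{equation}
Put $h(x)=0$ if $t_i(x)<D$ for some $i$. This happens on a proportion at most $kD/n\le\eps$ of $X$. Otherwise let $h(x)\in\{1,\dots,M\}$ be the position of $(t_1(x),\dots,t_k(x))$ in the lexicographic order on $\{0,\dots,n-1\}^k$.

Taking $g=1$ in \eqref{eq:counter} gives \eqref{eq:level}. For \eqref{eq:descent}, let $h(x)>0$ and $u=_Hp^{-1}q$ with $q\in P_i\setminus P_{i+1}$. Since $t_i(x)\ge D$, equations \eqref{eq:lex} and \eqref{eq:counter} give $t_j(xu)=t_j(x)$ for $j<i$, and $t_i(xu)<t_i(x)$. Hence $h(xu)<h(x)$, whether or not $h(xu)$ is zero.
\end{proof}

\section{Repair by increasing height}\label{sec:repair}

Let $X$ be a nonempty finite $F$-set. We keep the notation $xu$ for the given action and compare other actions with it. A homomorphism $\sigma:F\to\Sym(X)$ is \emph{$d$-controlled} if, for every $x\in X$ and $a\in A$, we have $x\sigma(a)=xu$ for some word $u=_Ga$ of length at most $d$. The same then holds for $a^{-1}$, since $y\sigma(a)=yu=x$ implies $x\sigma(a^{-1})=xu^{-1}$. By concatenation, for every $x\in X$ and every word $v$,
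\begin{equation}\label{eq:control}
 x\sigma(v)=xu\quad\text{for some word $u$ with $u=_Gv$ and $|u|\le d|v|$.}
\end{equation}
The given action is $1$-controlled.

\begin{lemma}\label{lem:repair}
Let $r$ be a word of length $\ell$ that is trivial in $G$ and $s$-simple over $H$. Let $p\in P=P_s(r)$, and let $h:X\to\{0,\dots,M\}$ be a height function of radius $R$ for $(P,p)$. If $\sigma$ is $d$-controlled and $d\ell^M\le R$, then there is a $d\ell^M$-controlled homomorphism $\sigma'$ that agrees with $\sigma$ on $A\setminus\{s\}$ and satisfies
\[
 \|\sigma'(r)\|\le|h^{-1}(0)|/|X|.
\]
\end{lemma}

\begin{proof}
The closed $r$-path from $1$ in the Cayley graph of $H$ crosses the $s$-edge based at $p$ exactly once. Let $v$ be the label of the rest of this closed path, read from $p$ to $ps$. Then $vs^{-1}$ is a cyclic permutation of $r$ or $r^{-1}$, so $v=_Gs$. Each $s$-prefix of $v$ represents in $H$ an element $p^{-1}q$ with $q\in P\setminus\{p\}$.

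Put $\sigma_0=\sigma$. For $j=1,\dots,M$, let $\sigma_j$ agree with $\sigma$ on $A\setminus\{s\}$, and set
\[
 x\sigma_j(s)=
 \begin{cases}
  x\sigma_{j-1}(v),&h(x)=j,\\
  x\sigma_{j-1}(s),&h(x)\ne j.
 \end{cases}
\]
We check by induction that this defines a $d\ell^j$-controlled homomorphism. By \eqref{eq:control}, the permutation $\sigma_{j-1}(vs^{-1})$ moves each point by a word of length at most $d\ell^j\le R$ that is trivial in $G$. By \eqref{eq:level} it therefore permutes the level $h^{-1}(j)$. Thus $\sigma_{j-1}(v)$ and $\sigma_{j-1}(s)$ map this level onto the same set, and $\sigma_j(s)$ is a permutation. Since $v=_Gs$ and $|v|<\ell$, equation \eqref{eq:control} also shows that $\sigma_j$ is $d\ell^j$-controlled.

Now let $h(x)=j\ge1$, and read $v$ from $x$ in the Schreier graph of $\sigma_{j-1}$. The $s$-edges crossed are based at the points $x\sigma_{j-1}(b)$, where $b$ is an $s$-prefix of $v$. By \eqref{eq:control} and \eqref{eq:descent}, these points have height less than $j$. Steps $j,\dots,M$ change only $s$-edges based at height at least $j$, so the whole path survives in the Schreier graph of $\sigma_M$. The $s$-edge based at $x$ changes only at step $j$. Hence
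\[
 x\sigma_M(v)=x\sigma_{j-1}(v)=x\sigma_j(s)=x\sigma_M(s).
\]
So $\sigma_M(vs^{-1})$ fixes every point of positive height. As $r$ is conjugate to $(vs^{-1})^{\pm1}$, we may take $\sigma'=\sigma_M$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a one-relator group with generating set $S$. Every finite subset of $G$ lies in a finitely generated one-relator free factor, so we may assume that $S$ is finite. We may also assume that the relator is nontrivial, because the free group on $S$ is $\langle S,s\mid s\rangle$. After conjugation, the relator is $w^m$, where $m\ge1$ and $w$ is nonempty, cyclically reduced, and not a proper power.

Let $A=S\sqcup\{z\}$, $r=wz^{-1}$ and $\ell=|r|$. Then
\[
 G=\langle A\mid r,\ z^m\rangle,\qquad H:=G/\normal{z}=\langle S\mid w\rangle.
\]
Choose $s\in S$ occurring in $w$. By Theorem~\ref{thm:classical} and the observation after it, $H$ is locally indicable and $r$ is $s$-simple over $H$.

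Fix $\eps>0$ and $L\ge1$. Lemma~\ref{lem:height}, applied to $P=P_s(r)$, gives $p$ and $M$. Put $R=L\ell^M$, and take the corresponding $X$ and $h$. Lemma~\ref{lem:repair}, applied to the given action on $X$ with $d=1$, yields an $\ell^M$-controlled homomorphism $\sigma:F\to\Sym(X)$ with $\|\sigma(r)\|\le\eps$. The permutation attached to $z$ has not changed, so $\sigma(z^m)=1$.

Finally, let $|v|\le L$ and $v\ne_G1$. For each $x\in X$, equation \eqref{eq:control} gives $x\sigma(v)=xu$ with $|u|\le R$ and $u\ne_G1$. By Lemma~\ref{lem:height}(b), this point is not $x$. Lemma~\ref{lem:criterion} now shows that $G$ is sofic.
\end{proof}

\section{Iteration over reducible presentations}\label{sec:reducible}

We call a finite presentation \emph{reducible without proper powers} if its generators can be listed as $S_0\sqcup\{s_1,\dots,s_k\}$ and its relators as $w_1,\dots,w_k$ so that the following holds. Each $w_i$ is a word in $S_0\cup\{s_1,\dots,s_i\}$ and, with
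\[
 \Lambda_i=\langle S_0,s_1,\dots,s_i\mid w_1,\dots,w_i\rangle,
\]
the image of $w_i$ in $\Lambda_{i-1}*\langle s_i\rangle$ is neither conjugate into $\Lambda_{i-1}$ nor a proper power. We use the same term for an arbitrary presentation whose finite subpresentations all have this property. This covers the presentations of \cite[Section~2]{Son}, as one sees by removing one generator and one relator at a time.

Theorem~\ref{thm:classical} is replaced by the following results of Howie \cite[Theorem~4.3]{Howie81}, \cite[Theorem~4.2 and Corollary~3.4]{Howie82}. Part~(ii) is stated as in \cite[Section~7]{HelferWise}.

\begin{theorem}\label{thm:howie}
Let $\Lambda$ be locally indicable. Let $w$ be a word in $s$ and the generators of $\Lambda$ whose image in $\Lambda*\langle s\rangle$ is neither conjugate into $\Lambda$ nor a proper power. Put $\Lambda'=(\Lambda*\langle s\rangle)/\normal{w}$.
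\begin{enumerate}
\item[\textup{(i)}] The group $\Lambda'$ is locally indicable, and $\Lambda\to\Lambda'$ is injective.
\item[\textup{(ii)}] Suppose that $w$ has the fewest letters $s^{\pm1}$ among the words representing its conjugates in $\Lambda*\langle s\rangle$. If $u_1u_2$ is a cyclic permutation of $w$, and $s^{\pm1}$ occurs in both $u_1$ and $u_2$, then $u_1\ne1$ in $\Lambda'$.
\end{enumerate}
\end{theorem}

A word $w$ that is minimal in the sense of (ii) is $s$-simple over $\Lambda'$. For suppose that two occurrences have $s$-prefixes that agree in $\Lambda'$. Cutting the cyclic word $w$ at the ends of these prefixes gives two words, both trivial in $\Lambda'$. By (ii), one of them, say $u$, contains no $s^{\pm1}$. By the definition of $s$-prefixes, the two occurrences then form a cyclic subword $s^{-1}us$ of $w$. By (i), $u$ is trivial in $\Lambda$, so this subword can be deleted, contrary to minimality.

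\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
The first assertion is the case $w=s$, $m=1$ of the second. Put $G=(\Lambda*\langle s\rangle)/\normal{w^m}$. This group is the direct limit of the analogous groups formed from those finite subpresentations of $\Lambda$ over which $w$ can be written. The hypotheses on $w$ hold at each such stage, since a failure would persist in $\Lambda*\langle s\rangle$. Any finite subset of $G$ lifts to some stage, together with the multiplication relations among its elements. We may therefore assume that the presentation of $\Lambda$ is finite.

Use the notation above, with $\Lambda=\Lambda_{k-1}$, $s_k=s$ and $w_k=w$, and put $H=\Lambda_k$. The free group $\Lambda_0$ is locally indicable. By Theorem~\ref{thm:howie}(i), every $\Lambda_i$ is locally indicable and embeds in $H$. Replace each $w_i$ by a word that represents a conjugate of it in $\Lambda_{i-1}*\langle s_i\rangle$ and has the fewest letters $s_i^{\pm1}$. This changes neither $G$ nor any $\Lambda_i$, and it makes $w_i$ an $s_i$-simple word over $H$. Adjoin a letter $z$ to the generators to form $A$, and put $r_i=w_i$ for $i<k$ and $r_k=w_kz^{-1}$. Then
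\[
 G=\langle A\mid r_1,\dots,r_k,\ z^m\rangle,\qquad H=G/\normal{z}.
\]

Fix $\eps>0$ and $L\ge1$. For each $i$, Lemma~\ref{lem:height} applied to $P_{s_i}(r_i)$ gives $p_i$ and $M_i$. Put $d=\prod_i|r_i|^{M_i}$ and $R=Ld$, and take the corresponding sets $X_i$ and functions $h_i$. The diagonal action on $X=X_1\times\dots\times X_k$ satisfies (a) and (b) of that lemma. Each $h_i$ pulls back to a height function on $X$ with the same radius and the same proportion of zeros.

Starting from the diagonal action, apply Lemma~\ref{lem:repair} to $r_1,\dots,r_k$ in turn. The $i$th application changes only the permutation attached to $s_i$, and this letter does not occur in $r_1,\dots,r_{i-1}$ or $z^m$. We obtain a $d$-controlled homomorphism $\sigma$ with $\|\sigma(r_i)\|\le\eps$ for all $i$ and $\sigma(z^m)=1$. By \eqref{eq:control} and (b), $\sigma(v)$ has no fixed point if $|v|\le L$ and $v\ne_G1$. Hence $G$ is sofic by Lemma~\ref{lem:criterion}.
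\end{proof}

\subsection*{Tool and AI use disclosure}
This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\end{document}
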